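\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\SG}{\mathcal{SG}}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\D}[1]{\dom_{L^{#1}}\triangle}

\begin{document}

\begin{abstract}
Li and Strichartz determined the values and normal derivatives that a function in the $L^2$ or $L^\infty$ domain of the Laplacian on the Sierpinski Gasket can have along an axis of symmetry, and they constructed piecewise biharmonic extension operators. We give a short proof of these results, for all $L^p$ domains with $1<p\le\infty$ at once. It rests on a harmonic function on the half gasket that is supported on three cells. The Gauss-Green formula for this function is an identity which gives the trace theorem when read in one direction and both extension theorems when read in the other.
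\end{abstract}

\title[The Trace Theorem on a Half Gasket]{A Short Proof of the Trace Theorem on a Half Sierpinski Gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Kigami's Laplacian \cite{kigami1} on the Sierpinski Gasket $\SG$ comes with an energy, normal derivatives and a Gauss-Green formula, so the classical questions about traces make sense there. Jonsson \cite{jonsson} found the trace of the finite energy functions on a side of the gasket. Li and Strichartz \cite{LS} considered an axis of symmetry instead. Their Trace Theorem and its converse identify the traces on the axis of the $L^2$ and $L^\infty$ domains of the Laplacian, and decide which functions on one half of the gasket extend to these domains \cite[Theorems 6.1, 7.4, 7.8, 7.9]{LS}. We reprove all of these statements. No result of \cite{LS} is assumed.

The original proof evaluates the Green's function at two families of vertices, treats $L^2$ and $L^\infty$ by different arguments, uses six lemmas on sequences, and builds the extensions by gluing. Cao and Qiu \cite{CQ2} later treated the $L^2$ Sobolev spaces of general order, remarking that most of their results carry over to $L^p$. They obtain kernels for suitable differences of the trace from the Riesz representation theorem, and rescale them to a nested family of cells. A similar method is used for a side of the gasket in \cite{CLST}.

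Our proof starts from the harmonic function in Figure \ref{fig}, which is specified by seven integers. It lives on three cells, so integrating $\triangle u$ against it bounds the trace of $u$ at once. It has mean zero on two of these cells, so the same integral tells us which Laplacian to prescribe in order to obtain a given trace. We need no formula for the Green's function, no gluing, and no case distinction in $p$.

Several ingredients come from earlier work. The trace spaces, the differences $L^\pm$ below, and the formulas for the extensions are those of \cite{LS}. It was also found there, by computing with the Green's function, that the relevant second differences have kernels supported on three consecutive pairs of cells. Adding and subtracting the two identities of Lemma \ref{identity} recovers those kernels. Cao and Qiu factor such differences into first order ones in \cite{CQ2}. In \cite{CQ1} they apply the Gauss-Green formula on half gaskets with a global harmonic test function, and they also relate the values and normal derivatives of harmonic functions on the axis. What we add is the direct construction of the kernel as a harmonic function, and the use of its mean values to get traces and extensions from one identity. Statements labeled \textbf{Proposition} are standard facts from \cite{kigami2, strichartz}.

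Let $q_0,q_1,q_2$ be the top, left and right corners of $\SG$, let $V_0$ be the set of these corners, and put $F_jx=(x+q_j)/2$. A cell of level $m$ is the image of $\SG$ under a composition of $m$ of these maps, and its measure is $3^{-m}$. Set
\[
x_m=F_0^{m-1}F_1q_2,\qquad Y_m=F_0^{m-1}F_1\SG\quad(m\ge1),\qquad y_m=F_0^mq_1\quad(m\ge0).
\]
The closed cell $Y_m$ has level $m$ and vertices $y_{m-1},x_m,y_m$. The vertical axis meets $\SG$ in $q_0$ and the points $x_m$. The half gasket $\Omega$ is $\bigcup_mY_m$ with $q_1$ and the $x_m$ removed. Let $\sigma$ be the reflection in the axis, and put $z_m=\sigma y_m$ and $Z_m=\sigma Y_m$. Throughout, $1<p\le\infty$, and $C$ denotes constants depending only on $p$.

In Section \ref{normal} we prove the identity. In Section \ref{trace} we deduce the Trace Theorem. In Section \ref{extension} we show that the trace map is onto and extend functions from $\Omega$. Section \ref{appendix} contains two routine checks on the definitions.

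\section{Normal Derivatives}\label{normal}

Let $\E$ be the standard energy, and let $\dom_0\E$ be the space of finite energy functions vanishing on $V_0$. We write $u\in\D{p}(\SG)$ and $\triangle u=f$ if $u$ has finite energy, $f\in L^p$, and $\E(u,v)=-\int fv$ for all $v\in\dom_0\E$. The same definition is used for $L^1$ and on any cell.

A function is harmonic on a cell if its Laplacian there is zero. Such a function is determined by its three vertex values, which are arbitrary. It obeys the maximum principle, and its mean over the cell is the mean of the three values.

\begin{proposition}\label{dirichlet}
For each $f\in L^1(\SG)$ there is a unique $w\in\D{1}(\SG)$ with $\triangle w=f$ and $w|_{V_0}=0$. It satisfies $\|w\|_{L^\infty}\le C\|f\|_{L^1}$.
\end{proposition}

\begin{proposition}\label{local}
Let $K$ be a cell of level $m$ with vertices $v_0,v_1,v_2$, and let $\psi_j$ be harmonic on $K$ with $\psi_j(v_i)=\delta_{ij}$. If $u\in\D{1}(K)$, its outward normal derivatives relative to $K$ are
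\begin{equation}\label{dn}
\partial_nu(v_j)=\Big(\frac53\Big)^m\big[3u(v_j)-u(v_0)-u(v_1)-u(v_2)\big]+\int_K\psi_j\,\triangle u.
\end{equation}
If $u\in\D{1}(\SG)$, its two normal derivatives at a junction point add up to zero (the matching condition).
\end{proposition}

Linear combinations of (\ref{dn}) give the Gauss-Green formula: for $h$ harmonic on $K$,
\begin{equation}\label{gg}
\int_Kh\,\triangle u=\sum_j\big[h(v_j)\,\partial_nu(v_j)-u(v_j)\,\partial_nh(v_j)\big].
\end{equation}

A function $u$ on $\bigcup_mY_m$ belongs to $\D{p}(\Omega)$ if it lies in $\D{1}(Y_m)$ for every $m$, satisfies the matching condition at $y_1,y_2,\dots$, and has $\triangle u\in L^p(\Omega)$. We impose no condition at $q_0$. The trace of $u$ is the pair of sequences
\[
Ru=(a,\eta),\qquad a_m=u(x_m),\qquad\eta_m=\partial_nu(x_m)\text{ relative to }Y_m\qquad(m\ge1).
\]

For $m\ge1$, let $k_m$ be harmonic on each of $Y_m,Y_{m+1},Y_{m+2}$, with the vertex values in the following table, and zero on the rest of $\Omega$. The last column is computed from (\ref{dn}).
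\[
\begin{array}{c|c|c|c}
\text{cell}&\text{vertices}&k_m&(3/5)^{m+1}\,\partial_nk_m\\ \hline
Y_m&(y_{m-1},\,x_m,\,y_m)&(0,\,-5,\,5)&(0,\,-9,\,9)\\
Y_{m+1}&(y_m,\,x_{m+1},\,y_{m+1})&(5,\,16,\,3)&(-9,\,24,\,-15)\\
Y_{m+2}&(y_{m+1},\,x_{m+2},\,y_{m+2})&(3,\,-3,\,0)&(15,\,-15,\,0)
\end{array}
\]
The matching condition holds at every $y_j$, $j\ge1$, so $k_m$ is harmonic on all of $\Omega$.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}
\draw[fill=lightgray] (0,0) node[anchor=east]{$0$} -- (3,0) node[anchor=west]{$-5$} -- (1.5,2.6) -- cycle;
\draw[fill=lightgray] (1.5,2.6) node[anchor=east]{$5$} -- (3,2.6) node[anchor=west]{$16$} -- (2.25,3.9) -- cycle;
\draw[fill=lightgray] (2.25,3.9) node[anchor=east]{$3$} -- (3,3.9) node[anchor=west]{$-3$} -- (2.625,4.55) node[anchor=east]{$0$} -- cycle;
\draw[dashed] (3,-0.3) -- (3,5.2);
\fill (3,5.2) circle (1pt) node[anchor=south]{$q_0$};
\draw (1.5,0.9) node{$Y_m$} (2.25,2.95) node{\scriptsize $Y_{m+1}$};
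\end{tikzpicture}
\end{center}
\caption{The harmonic function $k_m$}
\label{fig}
\end{figure}

For an integrable function $f$ and a pair of sequences $(a,\eta)$, define the sequences
\begin{gather*}
(M^-f)_m=\frac{3^{m+1}}8\int_\Omega k_mf,\qquad M^+f=M^-(f\circ\sigma),\\
L^\pm(a,\eta)_m=\frac38\,5^{m+1}(5a_{m+2}-8a_{m+1}+3a_m)\pm\frac18\,3^{m+1}(3\eta_{m+2}-16\eta_{m+1}+5\eta_m).
\end{gather*}

\begin{lemma}\label{identity}
If $u\in\D{p}(\Omega)$, then $L^-(Ru)=M^-(\triangle u)$. If $u\in\D{p}(\SG)$, then also $L^+(Ru)=M^+(\triangle u)$.
\end{lemma}

\begin{proof}
Add the formulas (\ref{gg}) with $h=k_m$ over the three cells. The terms at $y_{m-1}$ and $y_{m+2}$ are zero. The terms at $y_m$ and $y_{m+1}$ cancel, since $u$ and $k_m$ both satisfy the matching condition. What remains is
\[
\int_\Omega k_m\,\triangle u=-5\eta_m+16\eta_{m+1}-3\eta_{m+2}+\Big(\frac53\Big)^{m+1}(9a_m-24a_{m+1}+15a_{m+2}),
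\]
which is the first identity. For the second, apply the first to $u\circ\sigma$, whose trace is $(a,-\eta)$ by the matching condition at the points $x_m$.
\end{proof}

We need two properties of $M^\pm$. Let $W_p$ be the Banach space of sequences $c=\{c_m\}_{m\ge1}$ with finite norm $\|c\|_p=\|3^{-m/p}c_m\|_{\ell^p}$. This is the $L^p$ norm of the function equal to $c_m$ on $Y_m$. Since $|k_m|\le16$, H\"older's inequality gives
\[
3^{-m/p}\,|(M^-f)_m|\le C\|f\|_{L^p(Y_m\cup Y_{m+1}\cup Y_{m+2})}.
\]
Each cell occurs for at most three values of $m$, so
\begin{equation}\label{bound}
\|M^\pm f\|_p\le C\|f\|_{L^p(\SG)}.
\end{equation}
Next, the table shows that $k_m$ has means $0,8,0$ on its three cells. Hence
\begin{equation}\label{mean}
\text{if $f$ is constant on each $Y_j$, then $(M^-f)_m=f|_{Y_{m+1}}$,}
\end{equation}
and the same holds for $M^+$ and the cells $Z_j$.

\section{Trace Theorem}\label{trace}

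Let $\T_p$ be the space of pairs $(a,\eta)$ that can be written with $a_m=A_1+A_2(3/5)^m+a_m'$ and
\[
[a,\eta]_p:=\|5^ma_m'\|_p+\|3^{m+1}\eta_{m+1}-3^m\eta_m\|_p<\infty.
\]
The decomposition is unique, because elements of $W_p$ are $o(3^m)$. The norm is
\[
\|(a,\eta)\|_{\T_p}=|A_1|+|A_2|+|\eta_1|+[a,\eta]_p.
\]
For $p=2$ and $p=\infty$ these are the trace spaces of \cite{LS}; see Section \ref{norms}. We give $\D{p}(\SG)$ the norm $\|u\|_{L^p}+\|\triangle u\|_{L^p}$. It is equivalent to $\|u\|_{L^\infty}+\|\triangle u\|_{L^p}$, by Proposition \ref{dirichlet} and the finite dimensionality of the harmonic functions.

\begin{theorem}[Trace Theorem]\label{traceT}
The map $R\colon\D{p}(\SG)\to\T_p$ is bounded. More precisely,
\[
[Ru]_p\le C\|\triangle u\|_{L^p}\qquad\text{and}\qquad\|Ru\|_{\T_p}\le C\big(\|u\|_{L^\infty}+\|\triangle u\|_{L^p}\big).
\]
\end{theorem}

To use Lemma \ref{identity}, we describe $\T_p$ in terms of $L^\pm$.

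\begin{lemma}\label{seq}
A pair $(a,\eta)$ lies in $\T_p$ if and only if both $L^\pm(a,\eta)$ lie in $W_p$ and $\eta_m=o(5^m)$. In that case $[a,\eta]_p$ is comparable to $\|L^+(a,\eta)\|_p+\|L^-(a,\eta)\|_p$.
\end{lemma}

\begin{proof}
The shift $(Sc)_m=c_{m+1}$ has norm at most $3^{1/p}<3$ on $W_p$. By the Neumann series, $P=(S-3)(S-5)$ and $Q=S-15$ are isomorphisms of $W_p$. With $b_m=5^ma_m$ and $d_m=3^{m+1}\eta_{m+1}-3^m\eta_m$, we have
\[
8L^\pm(a,\eta)=3Pb\pm Qd.
\]
On the space of all sequences, the kernel of $P$ is spanned by $5^m$ and $3^m$, and the kernel of $Q$ by $15^m$. So both $L^\pm(a,\eta)$ lie in $W_p$ exactly when
\[
b_m=A_15^m+A_23^m+b_m',\qquad d_m=B\,15^m+d_m',\qquad b',d'\in W_p,
\]
and then $\|b'\|_p+\|d'\|_p$ is comparable to $\|L^+(a,\eta)\|_p+\|L^-(a,\eta)\|_p$. Membership in $\T_p$ is the further condition $B=0$. Summing the $d_m$ gives $3^m\eta_m=(B/14)15^m+O(3^m)$, so $B=0$ if and only if $\eta_m=o(5^m)$.
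\end{proof}

\begin{proof}[Proof of the Trace Theorem]
Let $Ru=(a,\eta)$. By (\ref{dn}),
\[
|\eta_m|\le4(5/3)^m\|u\|_{L^\infty}+\|\triangle u\|_{L^1}=o(5^m).
\]
By Lemma \ref{identity} and (\ref{bound}), $\|L^\pm(Ru)\|_p\le C\|\triangle u\|_{L^p}$. Lemma \ref{seq} now gives $Ru\in\T_p$ and the first estimate. For the second, $\eta_1$ has just been bounded, and $A_1,A_2$ are fixed linear combinations of $u(x_1)-a_1'$ and $u(x_2)-a_2'$.
\end{proof}

\section{Extension Operators}\label{extension}

Both extension theorems follow from the fact that the identities of Lemma \ref{identity} are the only relations between a trace and a Laplacian.

\begin{lemma}\label{cauchy}
Suppose $(a,\eta)\in\T_p$ and $f\in L^p(\SG)$ satisfy $M^\pm f=L^\pm(a,\eta)$ for both signs. Then there is $u\in\D{p}(\SG)$, depending linearly on $(a,\eta,f)$, with
\[
\triangle u=f,\qquad Ru=(a,\eta),\qquad\|u\|_{L^\infty}\le C\big(\|(a,\eta)\|_{\T_p}+\|f\|_{L^p}\big).
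\]
\end{lemma}

\begin{proof}
Take $w$ from Proposition \ref{dirichlet}. The Trace Theorem gives $\|Rw\|_{\T_p}\le C\|f\|_{L^p}$. By Lemma \ref{identity}, both $L^\pm$ annihilate $(a,\eta)-Rw$. By Lemma \ref{seq}, the seminorm of this difference is zero, that is,
\[
(a,\eta)-Rw=\big(A_1+A_2(3/5)^m,\ A_33^{-m}\big),
\]
with each $|A_j|$ at most a constant times the norm of the left side.

The harmonic functions with values $(1,1,1)$, $(0,1,1)$, $(0,1,-1)$ at $(q_0,q_1,q_2)$ are multiplied by $1$, $3/5$, $1/5$ under composition with $F_0$. Their traces are $(1,0)$, $(\frac43(3/5)^m,0)$ and $(0,-6\cdot3^{-m})$. So exactly one harmonic function $h$ has $Rh=(a,\eta)-Rw$, and $u=w+h$ has the required properties.
\end{proof}

\subsection{A Right Inverse for $R$}

\begin{theorem}\label{inverse}
There is a bounded linear map $E\colon\T_p\to\D{p}(\SG)$ with $R\circ E=\mathrm{Id}$. It is given by the same rule for every $p$, and $E(a,\eta)$ is piecewise biharmonic, with Laplacian
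\begin{equation}\label{f}
f=\begin{cases}
0&\text{on }Y_1\cup Z_1,\\
L^-(a,\eta)_m&\text{on }Y_{m+1},\ m\ge1,\\
L^+(a,\eta)_m&\text{on }Z_{m+1},\ m\ge1.
\end{cases}
\end{equation}
Moreover, $\|f\|_{L^p}\le C[a,\eta]_p$.
\end{theorem}

\begin{proof}
Define $f$ by (\ref{f}). Lemma \ref{seq} gives the bound on $f$, and (\ref{mean}) gives $M^\pm f=L^\pm(a,\eta)$. Apply Lemma \ref{cauchy}.
\end{proof}

The next lemma supplies the vertex values of $E(a,\eta)$, and also the uniqueness statement needed below.

\begin{lemma}\label{values}
Suppose $u\in\D{p}(\Omega)$ has constant Laplacian on each $Y_m$, and $Ru=(a,\eta)$. Then
\begin{equation}\label{ym}
u(y_m)=\frac18(5a_{m+1}+3a_m)-\frac18\Big(\frac35\Big)^m(\eta_{m+1}+\eta_m)\qquad(m\ge1).
\end{equation}
If $\triangle u=0$ and $Ru=0$, then $u=0$.
\end{lemma}

\begin{proof}
On each $Y_j$ the integral in (\ref{dn}) is the same at all three vertices. So the normal derivative at $y\in\{y_{j-1},y_j\}$ equals $\eta_j+3(5/3)^j(u(y)-a_j)$. The matching condition at $y_m$ therefore reads
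\[
\eta_m+\eta_{m+1}+(5/3)^m\big(8u(y_m)-3a_m-5a_{m+1}\big)=0,
\]
which is (\ref{ym}). If $\triangle u=0$ and $Ru=0$, then $u(y_m)=0$ for $m\ge1$, and $\eta_1=0$ forces $u(y_0)=0$ by (\ref{dn}). Thus $u$ is harmonic with zero vertex values on every $Y_m$.
\end{proof}

By reflection, the value of $E(a,\eta)$ at $z_m$ is given by (\ref{ym}) with $-\eta$ in place of $\eta$. Together with (\ref{f}), these are the formulas of \cite{LS}. On $Y_1\cup Z_1$, where those formulas involve extra terms $a_0$ and $\eta_0$, we have made the harmonic choice.

\subsection{Extensions from $\Omega$}

\begin{theorem}\label{omega}
A function $u\in\D{p}(\Omega)$ extends to a function in $\D{p}(\SG)$ if and only if $Ru\in\T_p$. In that case there is an extension $E_\Omega u$, linear in $u$, whose Laplacian on each $Z_m$ is the constant given by (\ref{f}) with $(a,\eta)=Ru$. It satisfies
\begin{align*}
\|\triangle E_\Omega u\|_{L^p(\SG)}^p&\le\|\triangle u\|_{L^p(\Omega)}^p+C[Ru]_p^p\qquad(p<\infty),\\
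\|\triangle E_\Omega u\|_{L^\infty(\SG)}&\le\|\triangle u\|_{L^\infty(\Omega)}+C[Ru]_\infty\qquad(p=\infty).
\end{align*}
\end{theorem}

\begin{proof}
The condition is necessary by the Trace Theorem. Suppose it holds. Let $f=\triangle u$ on $\Omega$, and define $f$ on the cells $Z_m$ by (\ref{f}). By Lemma \ref{seq}, the $L^p$ norm of $f$ on the right half is at most $C[Ru]_p$. We have $M^-f=L^-(Ru)$ by Lemma \ref{identity}, and $M^+f=L^+(Ru)$ by (\ref{mean}).

Lemma \ref{cauchy} yields a function $E_\Omega u\in\D{p}(\SG)$ with Laplacian $f$ and trace $Ru$, and the estimates follow. On $\Omega$, the difference $E_\Omega u-u$ has zero Laplacian and zero trace. It vanishes on every $Y_m$ by Lemma \ref{values}.
\end{proof}

\section{Appendix}\label{appendix}

\subsection{The Trace Norms}\label{norms}

For $p=\infty$, the seminorm $[a,\eta]_\infty$ is $\|5^ma_m'\|_{\ell^\infty}+\|3^m\eta_m\|_{\mathrm{Lip}}$. So our norm is the expression used in \cite{LS} plus $|\eta_1|$. That expression vanishes on $(0,3^{-m})$, so some such term is needed for $E$ to be bounded. Adding it only strengthens the Trace Theorem, and the estimates for the Laplacian in Theorems \ref{inverse} and \ref{omega} do not use it.

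For $p=2$, the norm in \cite{LS} is built from $|A_1|$, $|A_2|$,
\[
\|(25/3)^{m/2}a_m'\|_{\ell^2}=\|5^ma_m'\|_2\qquad\text{and}\qquad\|3^{m/2}\eta_m\|_{\ell^2}=\|e\|_2,
\]
where $e_m=3^m\eta_m$. It is equivalent to ours, because for $p<\infty$ the norm $\|e\|_p$ is comparable to $|e_1|+\|Se-e\|_p$. One inequality holds since $S$ is bounded. For the other, the shift $Tc=(0,c_1,c_2,\dots)$ has norm $3^{-1/p}<1$ on $W_p$, and $e=\sum_{j\ge0}T^j(e_1,\,e_2-e_1,\,e_3-e_2,\dots)$.

\subsection{Integrable Laplacians}

Propositions \ref{dirichlet} and \ref{local} are often stated only for continuous Laplacians. We recall why integrability is enough. The first follows from the Riesz representation theorem in $\dom_0\E$ and the inequality $\|v\|_{L^\infty}^2\le C\E(v,v)$ on that space.

For the second, let $\phi_N$ be harmonic on each level $N$ subcell of $K$, equal to $1$ at $v_j$ and to $0$ at the other vertices of level $N$. Let $\E_K$ be the energy on $K$. Then $\E_K(u,\phi_N)$ is the $N$-th difference quotient in the definition of $\partial_nu(v_j)$, and $\phi_m=\psi_j$. Since $\phi_N-\psi_j$ vanishes at the vertices of $K$,
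\[
\E_K(u,\phi_N)=\E_K(u,\psi_j)+\int_K(\psi_j-\phi_N)\,\triangle u.
\]
Letting $N\to\infty$ gives (\ref{dn}). At a junction point, join the functions $\phi_N$ of the two adjacent cells into one test function in $\dom_0\E$. Its integral against $\triangle u$ tends to zero, which is the matching condition.

\begin{thebibliography}{9}

\bibitem{CLST}
S. Cao, S. Li, R. S. Strichartz and P. Talwai, \emph{A trace theorem for Sobolev spaces on the Sierpinski gasket}, arXiv:1905.03391.

\bibitem{CQ1}
S. Cao and H. Qiu, \emph{Boundary value problems for harmonic functions on domains in Sierpinski gaskets}, arXiv:1702.02419.

\bibitem{CQ2}
S. Cao and H. Qiu, \emph{Sobolev spaces and trace theorem on the Sierpinski gasket}, arXiv:1903.07012.

\bibitem{jonsson}
A. Jonsson, \emph{A trace theorem for the Dirichlet form on the Sierpinski gasket}, Math. Z. \textbf{250} (2005), 599--609.

\bibitem{kigami1}
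J. Kigami, \emph{A harmonic calculus on the Sierpinski spaces}, Japan J. Appl. Math. \textbf{6} (1989), 259--290.

\bibitem{kigami2}
J. Kigami, \emph{Analysis on Fractals}, Cambridge University Press, 2001.

\bibitem{LS}
W. Li and R. S. Strichartz, \emph{Boundary value problems on a half Sierpinski gasket}, J. Fractal Geom. \textbf{1} (2014), 1--43. Theorem numbers refer to arXiv:1304.3522.

\bibitem{strichartz}
R. S. Strichartz, \emph{Differential Equations on Fractals: A Tutorial}, Princeton University Press, 2006.

\end{thebibliography}

\end{document}
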